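# Approximation Schemes for Clustering of Noisy Doubling Metrics and Log-Concave Distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

Driemel, Höckendorff, Psarros, Sohler and Yue showed that $k$-median has an approximation scheme if either the clients or the candidate centers have bounded doubling dimension. Data that only lies near a low-dimensional structure need not satisfy either condition. We give polynomial time approximation schemes for $k$-median and $k$-means in two settings where both sides are high-dimensional and $k$ is part of the input.

In the first setting, an adversary picks $n$ points of bounded doubling dimension in $\mathbb R^D$, and each is perturbed by spherical Gaussian noise. For every $D$, every noise level and every $k\le n^{1-\varepsilon}$, we compute a $(1+\varepsilon)$-approximation with high probability. For arbitrary log-concave noise the same holds up to a small additive term, which depends only on the largest variance in a single direction.

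In the second setting, the clients follow an arbitrary log-concave distribution in an arbitrary normed space, for example the uniform distribution on a convex body. We compute a $(1+\varepsilon)$-approximation in polynomial time, with an exponent that depends only on $\varepsilon$. Under a standard assumption, the exponent cannot be made independent of $\varepsilon$.

Both algorithms are local search. The main new ingredient is a dimension-free property of log-concave measures: in any family of small sets with bounded overlap, the sets that do not expand are arranged as in a doubling space.

## 1 Introduction

Center-based clustering summarizes a data set by $k$ representatives. In the $k$-median problem we choose these *centers* to minimize the sum of the distances from the data points, or *clients*, to their nearest centers. In the $k$-means problem the distances are squared.

When $k$ is part of the input, both problems are APX-hard. The approximation threshold of metric $k$-median is $1+2/e$ [JMS02, Ope26]. Euclidean $k$-means is APX-hard [ACKS15], and the best ratio we know of is $3+\ln2+\varepsilon$ [ACC+26]. In contrast, both problems have approximation schemes in metrics of bounded doubling dimension [FRS19, CFS21]. Driemel et al. [DHP+26] recently proved that for $k$-median it suffices that either the clients or the candidate centers are doubling.

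One motivation for their work is the hypothesis that high-dimensional data lies close to a low-dimensional structure. Their theorem for low-dimensional clients needs the clients themselves to be doubling, and this property does not survive noise. Suppose we add $N(0,\sigma^2I_D)$ noise to $N$ points that are within distance $\sigma\sqrt D$ of each other. If $D\gg\log N$, all pairwise distances become $\Theta(\sigma\sqrt D)$, so the doubling dimension becomes $\Omega(\log N)$. The known running times are doubly exponential in this parameter. Nor can the noise be treated as a small perturbation, since moving the points back may cost as much as the optimal solution.

We show that approximation schemes nevertheless exist for such data. They need no separation between clusters and never estimate the hidden structure. The same argument removes the dimension from the exponent altogether when the clients follow a log-concave distribution.

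### 1.1 Problem Definitions

An instance consists of a separable metric space $(M,\operatorname{dist})$, a finite Borel measure $\mu$ of clients with finite second moment, a set $Y\subseteq M$ of candidate centers, and an integer $k$. A finite data set corresponds to its counting measure. A *solution* is a set $S\subseteq Y$ of size $k$, and
$$\operatorname{cost}(S)=\int \operatorname{dist}(x,S)^p\,d\mu(x),\qquad \operatorname{opt}=\inf_S\operatorname{cost}(S).$$
Here $p=1$ for $k$-median and $p=2$ for $k$-means. In the *Euclidean* problems, $M=Y=\mathbb R^D$ with the Euclidean norm. Running times count arithmetic operations on reals.

A solution $S$ is an *$s$-local optimum* if every solution $S'$ with $|S'\setminus S|\le s$ satisfies
$$\operatorname{cost}(S')\ge\Big(1-\frac1{sk}\Big)\operatorname{cost}(S).$$

A probability measure on $\mathbb R^D$ is *log-concave* if it has a density $e^{-V}$ on some affine subspace, where $V$ is convex and may take the value $+\infty$. Examples are all Gaussians, products of Laplace distributions, and uniform distributions on convex bodies.

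### 1.2 Our Results

Our first result concerns worst-case doubling sets with random noise.

**Theorem 1.1.** *Fix $\varepsilon\in(0,1)$ and $d\ge1$. Let $z_1,\dots,z_n\in\mathbb R^D$ be arbitrary points of doubling dimension at most $d$. Let $w_1,\dots,w_n$ be independent copies of a centered log-concave vector $W$, and let $\sigma^2$ be the largest eigenvalue of its covariance matrix.*

*There is an algorithm for Euclidean $k$-median and $k$-means that is given only the points $x_i=z_i+w_i$ and a number $k\le n^{1-\varepsilon}$, runs in time $D\cdot n^{O_{\varepsilon,d}(1)}$, and with probability at least $1-1/n$ returns a solution $S$ for $x_1,\dots,x_n$ with*
$$\operatorname{cost}(S)\le(1+\varepsilon)\operatorname{opt}+\varepsilon n\sigma^p .$$
*If $W\sim N(0,\sigma^2I_D)$, the guarantee is $\operatorname{cost}(S)\le(1+\varepsilon)\operatorname{opt}$, for every $\sigma$ and every $D$.*

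For general log-concave noise this is an approximation scheme whenever $\sigma$ is at most a constant times the typical cluster radius $(\operatorname{opt}/n)^{1/p}$. The length of a noise vector may be $\sqrt D$ times larger than $\sigma$.

Our second result makes no assumption on any dimension.

**Theorem 1.2.** *Fix $\varepsilon\in(0,1)$. Let $\mu$ be a log-concave measure on $\mathbb R^D$, equipped with any norm.*

*(a) There is an integer $s$, depending only on $\varepsilon$, such that for every $Y$ and $k$, every $s$-local optimum is a $(1+\varepsilon)$-approximation. With $s=s(\varepsilon,L)$, the same holds for mixtures of $L$ log-concave measures and for their images under $L$-bi-Lipschitz maps into arbitrary metric spaces.*

*(b) Given $m\ge2$ candidate centers and $O_\varepsilon(k^4\log^2m)$ samples from $\mu$, one can compute a $(1+\varepsilon)$-approximation for $\mu$ with probability $0.9$, using $m^{O_\varepsilon(1)}$ operations and norm evaluations. For the Euclidean problems, $O_\varepsilon(k^4)$ samples and time $D\cdot(2k)^{O_\varepsilon(1)}$ suffice.*

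In particular, a near-optimal $k$-point Euclidean quantizer of any convex body can be computed from uniform samples in time polynomial in $k$ and $D$.

Both theorems follow from a deterministic statement about arbitrary metric spaces, Theorem 4.1. Its proof also covers both partially doubling settings of [DHP+26], for $k$-means as well as $k$-median. Our running times are polynomial, whereas theirs are near linear. In the generality of Theorem 1.2, such a loss is unavoidable.

**Theorem 1.3.** *Consider $k$-median in $\ell_\infty^D$ with $m$ given candidates and clients distributed uniformly on a cube. No randomized algorithm computes a $(1+\varepsilon)$-approximation in time $f(\varepsilon)(mD)^{O(1)}$, unless Clique has a randomized fixed-parameter algorithm.*

We leave open whether Theorem 1.1 holds with near linear running time, and whether it holds for all $k\le n$.

### 1.3 Technical Overview

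**Flexible and rigid clients.** Consider a local optimum $S$. Call a client *flexible* if many centers of $S$ serve it almost as well as its nearest one, and *rigid* otherwise. We analyze $S$ through a random collection of test swaps that leaves a small random fraction of $S$ untouched. A flexible client then almost always keeps a good center. So only the geometry of the rigid clients matters.

**Expanding sets carry little mass.** At each distance scale, group the rigid clients by their nearest center. The groups are small. They have bounded overlap even after a slight enlargement, because a client close to many groups would be flexible. Suppose the enlargement multiplies the mass of some groups by a large factor. By bounded overlap, these groups have little total mass, and we can discard them. We call $\mu$ *prunable* if the number of remaining groups in a ball grows only polynomially with its radius.

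**Log-concave measures are prunable.** By log-concavity, a set fails to expand only if it holds a constant fraction of the mass of a ball around it. Take one such set and many others, all far apart. Contracting the others towards the first produces disjoint balls of comparable mass near the first set. There is room for only a constant number of these balls. This is a doubling condition, and its constant depends on neither the dimension nor the norm. For a noisy doubling set we apply the argument around each point of a net.

**The test swaps.** We know nothing about the optimal centers, and a center of $S$ may have to be exchanged for arbitrarily many of them. In that case we do not swap it at all. To keep the number of centers fixed, we give up one of the many optimal centers, chosen at random. What remains can be cut into swaps of constant size.

### 1.4 Further Related Work

Approximation schemes for Euclidean $k$-median go back to Arora, Raghavan and Rao [ARR98]. In fixed dimension, a doubly exponential dependence on the dimension is necessary for $k$-means under Gap-ETH [CKSS26]. For fixed $k$ there are approximation schemes in every dimension [KSS10].

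Arya et al. [AGK+04] analyzed multi-swap local search in general metrics. Cohen-Addad, Klein and Mathieu [CKM19] and Friggstad, Rezapour and Salavatipour [FRS19] showed that it is an approximation scheme in low dimension. Section 4 follows the outline of [FRS19]: pair nearby centers, partition randomly by scale and location, and balance the parts. Retaining a random part of the current solution is an idea we take from [CFS21]. What we add is the treatment of flexible clients and of an optimal solution with unrestricted geometry.

For large $k$ in high dimension, approximation schemes are known under stability assumptions on the optimal clustering [ABS10, CS17]. The smoothed analysis of [AMR11] bounds the number of Lloyd iterations rather than the approximation ratio. For samples from a manifold, [CPR12] gives statistical rates and [SAJ26] gives a fast $O(\log k)$-approximation. On the line, a log-concave density has a unique locally optimal quantizer [Kie83]. For the asymptotic theory of quantization in higher dimension, see [GL00].

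## 2 Preliminaries

We write $B(a,t)$ for a closed ball and $N(A,t)=\{x:\operatorname{dist}(x,A)<t\}$. The letter $C$ denotes absolute constants, and $C_\varepsilon$ denotes constants that depend only on $\varepsilon$.

A set $Z$ has *doubling dimension* at most $d$ if each of its balls is covered by $2^d$ balls of half the radius. A subset of $Z$ of diameter at most $t$ is then covered by $(2t/r)^d$ balls of radius $r$, for $r\le t$.

A log-concave measure satisfies [Bor74]
$$\mu(A')\ge\mu(A_0)^{1-\lambda}\mu(A_1)^{\lambda}\quad\text{for all Borel sets with } A'\supseteq(1-\lambda)A_0+\lambda A_1. \tag{1}$$

Let $W$ be a centered log-concave vector in a normed space, with $R=\mathbb E\|W\|>0$. For every point $a$ we have $\mathbb E\|W-a\|\ge\max\{\|a\|,R-\|a\|\}\ge R/2$. We use the following facts. In (F3) and (F4) the norm is Euclidean and $\sigma$ is as in Theorem 1.1.

- **(F1)** $\Pr[\|W\|>tR]\le2e^{-t/C}$. This is Borell's lemma [Bor74].
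- **(F2)** $\Pr[\|W-a\|\le tR]\le Ct$ for every $a$. This is Latała's small ball inequality [Lat99], applied to $W-a$.
- **(F3)** $\Pr[\langle W,v\rangle\ge t]\le e^{1-t/\sigma}$ for every unit vector $v$ [LV07].
- **(F4)** $\Pr[\|W-a\|\le R/4]\le3e^{-R/(C\sigma)}$ for every $a$.

For (F4), the recent proof of the Kannan–Lovász–Simonovits conjecture [BKL26] shows that $W$ has Poincaré constant at most $C\sigma^2$. By [GM83], every 1-Lipschitz function $f$ then satisfies $\Pr[|f(W)-\mathbb Ef(W)|\ge t]\le3e^{-t/(C\sigma)}$. Take $f=\|\cdot-a\|$.

Finally, a sum $\Sigma$ of independent indicator variables satisfies the Chernoff bounds
$$\Pr[\Sigma\ge2\,\mathbb E\Sigma+u]\le e^{-u},\qquad \Pr[\mathbb E\Sigma\ge2\Sigma+2u]\le e^{-u}. \tag{2}$$

## 3 Prunable Measures

In this section we define the property that replaces bounded doubling dimension, and we prove it for our client distributions. Throughout, $0<\theta\le1/2$.

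**Definition 3.1.** A *$(\rho,\theta)$-family* is a finite indexed family $\mathcal A$ of nonempty Borel sets of diameter at most $\rho$, such that every set of diameter at most $\theta\rho$ meets at most $1/\theta$ members.

A subfamily has *growth $q$* if, for all $t\ge1$, every set of diameter at most $t\rho$ meets at most $(2t)^q$ of its members.

A measure $\mu$ is *$(\theta,q)$-prunable with error* $\operatorname{err}(\cdot)$ if, for every $\rho>0$, every $(\rho,\theta)$-family $\mathcal A$ has a subfamily $\mathcal A'$ of growth $q$ with
$$\mu\Big(\bigcup(\mathcal A\setminus\mathcal A')\Big)\le\theta\,\mu\Big(N\big(\textstyle\bigcup\mathcal A,\theta\rho\big)\Big)+\operatorname{err}(\rho).$$
If no error is mentioned, it is zero.

Near a doubling set, nothing has to be discarded.

**Lemma 3.2.** *Suppose every point of $X$ is within distance $\theta\rho/4$ of a point of $Z$, where $Z$ has doubling dimension at most $d$. Then the members of a $(\rho,\theta)$-family that meet $X$ have growth $q=(d+1)\log_2(32/\theta)$. In particular, every measure concentrated on $Z$ is $(\theta,q)$-prunable.*

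*Proof.* Scale so that $\rho=1$, and let $U$ have diameter at most $t$. For each member that meets both $U$ and $X$, choose a point of $Z$ within distance $\theta/4$ of one of its points. The chosen points form a set of diameter at most $4t$, so $(32t/\theta)^d$ balls of radius $\theta/4$ cover them. After we double the radii, these balls together meet all the members in question. Each ball meets at most $1/\theta$ members, and $\theta^{-1}(32t/\theta)^d\le(2t)^q$. ∎

### 3.1 Log-concave Measures

Let $K=K(\theta)=\theta^{-14/\theta}$ and $q_0(\theta)=\lceil23\log_2K\rceil$. In each member $A$ of a $(\rho,\theta)$-family, fix a *base point* $a\in A$. Call $A$ *heavy* for $\mu$ if
$$\mu(A)>0\quad\text{and}\quad\mu(B(a,2\rho))\le K\mu(A).$$

**Lemma 3.3.** *Every log-concave measure $\mu$ on a finite-dimensional normed space is $(\theta,q_0(\theta))$-prunable. The subfamily $\mathcal A'$ can be taken to consist of the heavy members.*

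*Proof.* Scale so that $\rho=1$.

**The other members have small mass.** Let $A$ be a member that is not heavy, and put $\lambda=\theta/7$. The set $(1-\lambda)A+\lambda B(a,2)$ lies in $N(A,\theta/2)$. By (1),
$$\mu(N(A,\theta/2))\ge K^\lambda\mu(A)=\theta^{-2}\mu(A).$$
Every point lies in at most $1/\theta$ of the sets $N(A,\theta/2)$. Summing over the members that are not heavy gives $\sum\mu(A)\le\theta\,\mu(N(\bigcup\mathcal A,\theta))$.

**Balls around heavy members grow slowly.** Let $a$ be the base point of a heavy member, and write $m_a=\mu(B(a,1))$. Then $\mu(B(a,2))\le Km_a$. For $t\ge1$ we have
$$B(a,2)=(1-\tfrac1t)B(a,1)+\tfrac1tB(a,t+1).$$
So (1) gives
$$\mu(B(a,t+1))\le K^tm_a. \tag{3}$$
If $a'$ is another heavy base point and $\|a-a'\|\le t$, then $B(a,1)\subseteq B(a',t+1)$. Applying (3) at $a'$ yields
$$m_{a'}\ge K^{-t}m_a. \tag{4}$$

**Counting heavy members.** Let $g(t)$ be the largest number of heavy members whose base points lie in a ball $B(a,t)$ around a heavy base point $a$.

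First let $t=4$. Each member $A'$ that is counted has $\mu(A')\ge m_{a'}/K\ge K^{-5}m_a$ by (4). It lies in $B(a,5)$, which has mass at most $K^4m_a$ by (3). Every point lies in at most $1/\theta\le K$ members. Hence $g(4)\le K^{10}$.

Now let $t>4$. Choose a maximal set $a_1,\dots,a_l$ of heavy base points in $B(a,t)$ with pairwise distances larger than $t/2$. Put $\lambda=4/t$ and
$$B_i=(1-\lambda)B(a,1)+\lambda B(a_i,1)=B\big(a+\lambda(a_i-a),1\big).$$
These balls lie in $B(a,5)$. They are disjoint, because their centers are more than $2$ apart. By (1) and (4), $\mu(B_i)\ge K^{-\lambda t}m_a=K^{-4}m_a$. Therefore $l\le K^8$, and by maximality $g(t)\le K^8g(t/2)$.

It follows that $g(t)\le K^{10}t^{8\log_2K}$ for all $t\ge1$. A set of diameter at most $t$ meets at most $g(3t)\le(2t)^{23\log_2K}$ heavy members. ∎

Prunability is preserved by mixtures and by bi-Lipschitz maps.

**Lemma 3.4.** *A mixture of $L$ measures that are $(\theta,q)$-prunable is $(\theta,q+\log_2L)$-prunable. The image of a $(\theta/L^2,q)$-prunable measure under an $L$-bi-Lipschitz map is $(\theta,q)$-prunable.*

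*Proof.* For a mixture, keep the union of the $L$ subfamilies.

For a map $\varphi$, the nonempty preimages of the members of a $(\rho,\theta)$-family form an $(L\rho,\theta/L^2)$-family. Prune this family and keep the corresponding original members. The $(\theta\rho/L)$-neighborhood of the preimages is mapped into the $\theta\rho$-neighborhood of the original members, which gives the bound on the mass. A set of diameter $t\rho$ has a preimage of diameter at most $tL\rho$, which gives the bound on the growth. ∎

### 3.2 Doubling Sets with Noise

**Lemma 3.5.** *For all $\theta$, $d$ and $\gamma\in(0,1)$ there is a $q$ with the following property. Let $z$ be a random point of a finite set $Z$ of doubling dimension at most $d$ in Euclidean $\mathbb R^D$. Let $W$ and $\sigma$ be as in Theorem 1.1, with $W$ independent of $z$. Then the law of $z+W$ is $(\theta,q)$-prunable with error*
$$\operatorname{err}(\rho)=\min\{1,(\gamma\sigma/\rho)^3\}.$$
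*If $W\sim N(0,\sigma^2I_D)$, it is $(\theta,q)$-prunable without error.*

*Proof.* By Lemma 3.2 we may assume $\sigma>0$. Scale so that $\rho=1$, and let $\mathcal A$ be a $(1,\theta)$-family. The enlarged sets $A^+=N(A,\theta/4)$ form a $(2,\theta/4)$-family. Indeed, if a set $U$ of diameter at most $\theta/2$ meets $A^+$, then $N(U,\theta/4)$ has diameter at most $\theta$ and meets $A$. Write $K=K(\theta/4)$ and $q_0=q_0(\theta/4)$, and let $\mu_v$ be the law of $v+W$.

Let $Z_0$ be a maximal subset of $Z$ with pairwise distances at least $\theta/4$. For $v\in Z_0$, let $\mathcal A_v$ consist of the members $A$ for which $A^+$ is heavy for $\mu_v$. Call $A\in\mathcal A_v$ *near* if $A^+$ meets $B(v,L)$, and *far* otherwise. Here $L=L(\theta,\gamma)\ge4$ is chosen below. We keep every $A$ that is a near member of some $\mathcal A_v$.

**Growth.** Let $U$ have diameter at most $t$. If $U$ meets a near member of $\mathcal A_v$, then $\operatorname{dist}(v,U)\le L+2$. There are at most $(CLt/\theta)^d$ such points $v\in Z_0$. By Lemma 3.3, each contributes at most $(2t)^{q_0}$ members. So the kept members have growth $q=q(\theta,\gamma,d)$.

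**Discarded mass.** Condition on $z$, and choose $v\in Z_0$ with $\|z-v\|<\theta/4$. If $z+W\in A$, then $v+W\in A^+$. A discarded member is either outside $\mathcal A_v$ or a far member of $\mathcal A_v$. By Lemma 3.3, the members of the first kind together have $\mu_z$-mass at most
$$\theta\,\mu_v\big(N(\textstyle\bigcup\mathcal A,3\theta/4)\big)\le\theta\,\mu_z\big(N(\bigcup\mathcal A,\theta)\big).$$
Averaging over $z$ gives the first term in Definition 3.1. It remains to bound $\sum\mu_v(A^+)$ over the far members of $\mathcal A_v$.

**Far members for general noise.** We may assume $\sigma<1/\gamma$, since otherwise the permitted error is $1$. For $t=L,2L,4L,\dots$, consider the heavy sets $A^+$ that meet $B(v,2t)$ but not $B(v,t)$. By Lemma 3.3 there are at most $(4t)^{q_0}$ of them. Each has diameter at most $2$, so it lies in a half-space at distance at least $t-2\ge t/2$ from $v$. By (F3) and the inequality $e^{-y}\le(q_0+3)!\,y^{-q_0-3}$, the far members have total mass at most
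$$\sum_t(4t)^{q_0}e^{1-t/(2\sigma)}\le C_{q_0}L^{-3}\sigma^{q_0+3}\le C_{q_0}L^{-3}\gamma^{-q_0}\sigma^3 .$$
This is at most $(\gamma\sigma)^3$ if $L$ is large enough.

**Far members for Gaussian noise.** If $2^D\le e^6K$, then $\mathbb R^D$ has doubling dimension $O(\log K)$, and Lemma 3.2 proves the claim. Otherwise we show that there are no far members.

Translate so that $v=0$. The base point $a$ of a heavy set $A^+$ satisfies
$$\kappa:=\frac{\mu_0(B(a,4))}{\mu_0(B(a,2))}\le K.$$

Suppose that $\sigma\ge1$. By the symmetry of the unit ball, $\mu_0(B(a,r))$ is a factor independent of $r$ times
$$r^D\int_{B(0,1)}\cosh\big(r\langle a,y\rangle/\sigma^2\big)\,e^{-r^2\|y\|^2/(2\sigma^2)}\,dy .$$
Comparing $r=4$ with $r=2$ gives $\kappa\ge2^De^{-6}>K$. So no set is heavy.

Suppose that $\sigma<1$ and $\|a\|\ge3$. Translation by $-2a/\|a\|$ maps $B(a,2)$ into $B(a,4)$ and decreases squared norms by at least $4\|a\|-12$. Hence $\kappa\ge e^{2\|a\|-6}$, and so $\|a\|\le3+\ln K$. If we choose $L\ge3+\ln K$, every member of $\mathcal A_v$ is near. ∎

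*Remark.* The hypothesis on $Z$ gives no control over the data at scales far below $\sigma$ when the noise has a dominant direction. For any points $h_1,\dots,h_n$, the set $\{(iH,h_i)\}$ is doubling if $H$ is large. Noise that is uniform on a much longer segment along the first axis essentially erases the first coordinate. This is why the general case carries an error term.

## 4 Local Search with Prunable Clients

The main result of this section holds in every metric space and places no condition on the candidate centers.

**Theorem 4.1.** *For every $\varepsilon\in(0,1)$ there is a $\theta>0$, and for every $q$ an integer $s$, such that the following holds. If $\mu$ is $(\theta,q)$-prunable with error $\operatorname{err}$, then every $s$-local optimum $S$ satisfies*
$$\operatorname{cost}(S)\le(1+\varepsilon)\operatorname{opt}+\theta^{-1}\sum_{j\in\mathbb Z}2^{jp}\operatorname{err}(2^j).$$

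From now on we set
$$\alpha=1/\lceil2000/\varepsilon\rceil,\qquad\delta=\alpha^3,\qquad\theta=\alpha^6 .$$

### 4.1 Structural Lemmas

Fix two solutions $S$ and $O$. A point that belongs to both is treated as two centers at distance zero. For $x\in M$, let $c(x)\in S$ and $o(x)\in O$ be the nearest centers, with ties broken in a fixed order. Let $S(x)$ and $O(x)$ be their distances from $x$, and put $r(x)=S(x)+O(x)$. Define
$$X_j=\{x:2^{j-1}<r(x)\le2^j\},\qquad X_j^*=X_{j-1}\cup X_j\cup X_{j+1}.$$

**Definition 4.2.** A point $x$ is *flexible* if at least $1/\theta$ centers of $S$ lie within distance $S(x)+\alpha r(x)$ of $x$. Otherwise it is *rigid*.

A *skeleton of exponent $q$* is a sequence of sets $H_j\subseteq S$, $j\in\mathbb Z$, such that
$$|H_j\cap B(v,t2^j)|\le(2t)^q\qquad\text{for all }v\in M,\ t\ge1. \tag{5}$$
Its *bad set* $\mathrm{Bad}_j$ consists of the rigid points $x\in X_j$ with $c(x)\notin H_j$.

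These notions do not refer to $\mu$. The next lemma, proved in Section 4.2, says that a skeleton with few bad clients certifies a good approximation.

**Lemma 4.3 (Exchange lemma).** *For every $q$ there is an $s=s(\varepsilon,q)$ with the following property. Let $S$ be an $s$-local optimum and $O$ any solution. Suppose that some skeleton of exponent $q$ satisfies $\mu(\mathrm{Bad}_j)\le4\theta\mu(X_j^*)+\eta_j$ for all $j$, where $\eta_j\ge0$. Then*
$$\operatorname{cost}(S)\le(1+\varepsilon)\operatorname{cost}(O)+\theta^{-1}\sum_j2^{jp}\eta_j .$$

We obtain skeletons by pruning. For $c\in S$, let $A_{j,c}$ be the set of rigid points $x\in X_j$ with $c(x)=c$. Let $\mathcal A_j$ be the family of the nonempty sets $A_{j,c}$.

**Lemma 4.4.** *The family $\mathcal A_j$ is a $(2^{j+1},\theta)$-family, and $N(\bigcup\mathcal A_j,\theta2^{j+1})\subseteq X_j^*$. If a subfamily has growth $q$, then the set $H_j$ of its centers satisfies (5) with exponent $2q$.*

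*Proof.* We have $A_{j,c}\subseteq B(c,2^j)$, which bounds the diameters. Let $U$ have diameter at most $\theta2^{j+1}$, and let $x\in U$ lie in a member of $\mathcal A_j$. If $U$ contains a point $x'\in A_{j,c'}$, then
$$\operatorname{dist}(x,c')\le S(x)+2\operatorname{dist}(x,x')\le S(x)+8\theta r(x)\le S(x)+\alpha r(x).$$
Since $x$ is rigid, there are fewer than $1/\theta$ such centers $c'$.

The claim about the neighborhood holds because $r$ is 2-Lipschitz and $4\theta\le1/4$.

Finally, if $c\in H_j\cap B(v,t2^j)$, then $A_{j,c}\subseteq B(v,2t2^j)$. This ball meets at most $(4t)^q\le(2t)^{2q}$ members of the subfamily. ∎

*Proof of Theorem 4.1.* Let $O$ be any solution. Prune each family $\mathcal A_j$, and let $H_j$ be the set of centers of the kept members. By Lemma 4.4 this is a skeleton of exponent $2q$, and
$$\mu(\mathrm{Bad}_j)\le\theta\mu(X_j^*)+\operatorname{err}(2^{j+1}).$$
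Apply Lemma 4.3 and take the infimum over $O$. ∎

*Remark.* Doubling clients are covered by Lemma 3.2. If instead $Y$ is doubling, let $H_j$ consist of all $c$ with $A_{j,c}\neq\emptyset$. Fewer than $1/\theta$ centers of $S$ lie within distance $\alpha2^{j-1}$ of such a $c$. So this is a skeleton of bounded exponent with no bad points, and Lemma 4.3 applies.

We need two more lemmas for the proof of Lemma 4.3. For $c\in S$ and $o\in O$, put $\Delta(c)=\operatorname{dist}(c,O)$ and $\Delta(o)=\operatorname{dist}(o,S)$. Both values are at most $\operatorname{dist}(c,o)$.

**Lemma 4.5 (Guards).** *There is a matching between $S$ and $O$ with two properties. Every matched pair $(c,o)$ satisfies $\operatorname{dist}(c,o)=\Delta(c)\le2\Delta(o)$. For every $c\in S$ there is a matched pair, called the guard of $c$, whose two members both lie within distance $3\Delta(c)$ of $c$.*

*Proof.* Process the centers $c\in S$ in order of nondecreasing $\Delta(c)$. If $c$ has no guard yet, match it to a nearest center $o\in O$. The new pair guards $c$. We check that this step is valid.

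If $o$ were already matched to some $c'$, then $\operatorname{dist}(c',o)=\Delta(c')\le\Delta(c)$, so $(c',o)$ would guard $c$.

If $\Delta(o)<\Delta(c)/2$, let $c'\in S$ be nearest to $o$. Then $\Delta(c')<\Delta(c)/2$, so $c'$ already has a guard. Its members lie within distance $\Delta(c)+\Delta(o)+3\Delta(c')<3\Delta(c)$ of $c$, so it would guard $c$ as well. ∎

Now fix a skeleton of exponent $q$. Call $c\in S$ *active* if $c\in H_j$ for some $j$ with $\alpha2^{j-1}\le\Delta(c)\le2^j$. For an active center $c$, let
$$\Gamma(c)=\big\{o\in O:\operatorname{dist}(c,o)\le\min\{\Delta(c),\Delta(o)\}/\alpha\big\}.$$
For $o\in\Gamma(c)$, the values $\Delta(c)$ and $\Delta(o)$ are within a factor $1/\alpha$ of each other. If $c$ is matched, its partner lies in $\Gamma(c)$. Call two active centers *adjacent* if their sets $\Gamma$ intersect.

**Lemma 4.6 (Blocks).** *There are numbers $g_0$ and $g_1$, depending only on $\varepsilon$ and $q$, such that:*

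*(a) every $o\in O$ lies in at most $g_0$ of the sets $\Gamma(c)$;*

*(b) there is a random partition of the active centers into blocks of size at most $g_1$ that separates any two adjacent centers with probability at most $\delta$.*

*Proof.* Let $\rho>0$ and $t\ge1$. An active center with $\Delta(c)\in[\rho,t\rho]$ lies in some $H_j$ with $\rho\le2^j\le2t\rho/\alpha$. By (5), a ball of radius $t\rho$ contains at most
$$g(t):=\big(2+\log_2(t/\alpha)\big)(2t)^q$$
such centers. Taking $\rho=\alpha\Delta(o)$ and $t=\alpha^{-2}$ proves (a). (If $\Delta(o)=0$, then $o$ lies in no set $\Gamma(c)$.)

For (b), we first partition by scale. Cut the real line into intervals of length $h=\lceil4\log_2(1/\alpha)/\delta\rceil$ with a uniformly random shift. Group the active centers by the interval that contains $\log_2\Delta(c)$. For adjacent centers these logarithms differ by at most $2\log_2(1/\alpha)$, so the centers are separated with probability at most $\delta/2$.

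Consider one group, in which $\Delta(c)\in[\rho,2^h\rho)$. Adjacent centers in it are at distance at most $\ell=2^{h+1}\rho/\alpha$. We partition the group as in [CKR05], using a parameter $t\ge1$. Order its centers randomly, choose a radius uniformly from $[t\ell,2t\ell]$, and assign each center to the first center within that radius. A ball of radius $3t\ell$ contains at most $g_1:=g(6t2^h/\alpha)$ centers of the group, which bounds the block size.

Let $c,c'$ be adjacent centers of the group, and list the group by distance from $\{c,c'\}$. They are separated only if the first ball that meets $\{c,c'\}$ contains exactly one of them. For the $i$-th center of the list to have this ball, the radius must fall into an interval of length at most $\ell$, and that center must come first in the random order among the first $i$ of the list. This has probability at most $1/(ti)$. Only $i\le g_1$ can occur, so the total probability is at most $(1+\ln g_1)/t$. Since $\ln g_1$ grows logarithmically in $t$, this is at most $\delta/2$ for a suitable $t=t(\varepsilon,q)$. ∎

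### 4.2 Proof of the Exchange Lemma

We construct a random collection of swaps and compare their total effect with the local optimality of $S$.

**Step 1: Pieces.** Call an active center $c$ *crowded* if $|\Gamma(c)|\ge g_0/\delta$, and a *core* center otherwise. For every $o\in O$ that lies in $\Gamma(c)$ for some core center $c$, fix one such $c$ as its *host*. If $o$ is matched to a core center, choose that center.

Draw the partition of Lemma 4.6, and divide $S\cup O$ into *pieces* as follows.

- The core centers of each block form a piece.
- A center of $O$ joins the piece of its host. If it has no host, it starts its own piece.
- A center of $S$ that is not a core center joins the piece of its partner. If it is unmatched, it forms its own piece.

Every matched pair lies within one piece. Every piece has at most $g_2:=\lceil g_1(1+2g_0/\delta)\rceil$ centers.

**Step 2: Withdrawing centers.** A withdrawn center of $S$ will stay open in all swaps, and a withdrawn center of $O$ will never be opened. We withdraw centers in two rounds.

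By Lemma 4.6(a), every set $T$ of crowded centers satisfies $|\bigcup_{c\in T}\Gamma(c)|\ge|T|/\delta$. By Hall's theorem there are pairwise disjoint sets $\Gamma'(c)\subseteq\Gamma(c)$ of size $1/\delta$, one for each crowded center $c$. In the first round, we withdraw each crowded $c$ together with a uniformly random element of $\Gamma'(c)$.

Equally many centers of $S$ and $O$ remain. Take the matched pairs whose two members both remain, and extend them arbitrarily to a perfect matching of the remaining centers. In the second round, we withdraw each pair of this perfect matching independently with probability $\delta$.

Each center of $O$ is withdrawn with probability at most $2\delta$.

**Step 3: Swaps.** Delete the withdrawn centers from their pieces. The *imbalance* of a piece is its number of centers from $S$ minus its number of centers from $O$. The imbalances lie in $[-g_2,g_2]$ and sum to zero.

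List pieces one at a time. Whenever the running sum is nonzero, choose a piece whose imbalance has the opposite sign. The running sum stays in $[-g_2,g_2]$, so some value repeats within $2g_2+1$ steps. This gives a group of at most $2g_2+1$ pieces with total imbalance zero. Remove it and repeat.

We obtain at most $k$ disjoint *swaps* $(S_i,O_i)$ that cover all centers not withdrawn. They satisfy $|S_i|=|O_i|\le s$, where $s:=\max\{(2g_2+1)g_2,1/\alpha\}$.

Let $S^i=(S\setminus S_i)\cup O_i$. If $S^i$ has fewer than $k$ distinct points, it can be padded from $S_i$ without increasing its cost. Local optimality therefore gives
$$\int\Phi\,d\mu\ge-\alpha\operatorname{cost}(S),\qquad\text{where }\ \Phi(x)=\sum_i\big(\operatorname{dist}(x,S^i)^p-S(x)^p\big). \tag{6}$$

**Step 4: Every center has a replacement.** Let $(c^*,o^*)$ be the guard of $c\in S$. Call it *broken* if $o^*$ was withdrawn in the first round. This has probability at most $\delta$.

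If the guard is not broken, then either $c^*$ is withdrawn or $c^*$ and $o^*$ belong to the same swap. In both cases each $S^i$ contains one of them, so
$$\operatorname{dist}(c,S^i)\le3\Delta(c)\qquad\text{for all }i. \tag{7}$$

If the guard is broken, then $o^*\in\Gamma(c')$ for a crowded center $c'$, and $c'$ lies in every $S^i$. We have $\operatorname{dist}(o^*,c')\le\Delta(o^*)/\alpha\le3\Delta(c)/\alpha$. So in all cases
$$\operatorname{dist}(c,S^i)\le6\Delta(c)/\alpha\qquad\text{for all }i. \tag{8}$$

**Step 5: The contribution of one client.** Write $r=r(x)$. Only the swap that contains $c(x)$ can contribute a positive term to $\Phi(x)$. Since $\Delta(c(x))\le r$, inequality (8) gives $\operatorname{dist}(x,S^i)\le7r/\alpha$. Hence we always have
$$\Phi(x)\le49\alpha^{-2}r^p-S(x)^p. \tag{9}$$

Call $x$ *satisfied* if $o(x)$ is not withdrawn and at least one of the following holds:

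1. $c(x)$ is withdrawn, or lies in the same swap as $o(x)$;
2. $\operatorname{dist}(x,S^i)\le\max\{S(x),O(x)\}+4\alpha r$ for all $i$.

We claim that a satisfied client has
$$\Phi(x)\le O(x)^p-S(x)^p+24\alpha r^p. \tag{10}$$
The swap that contains $o(x)$ contributes at most $O(x)^p-S(x)^p$. If condition 1 holds, all other terms are nonpositive, and (10) follows.

Otherwise $c(x)$ and $o(x)$ lie in different swaps, and condition 2 holds. The swap of $o(x)$ contributes at most $\min\{S(x),O(x)\}^p-S(x)^p$. The swap of $c(x)$ contributes at most $\max\{S(x),O(x)\}^p+24\alpha r^p-S(x)^p$. These two bounds add up to (10).

Now let $x\in X_j\setminus\mathrm{Bad}_j$. We show that condition 1 or 2 holds with probability at least $1-\delta$.

*Case 1: $x$ is flexible.* At least $\delta^{-2}$ centers of $S$ lie within distance $S(x)+\alpha r$ of $x$. The probability that none of them is withdrawn is at most $(1-\delta)^{\delta^{-2}}\le\delta$. If one is withdrawn, condition 2 holds.

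*Case 2: $\Delta(c(x))<\alpha r$.* By (7), condition 2 holds unless the guard of $c(x)$ is broken.

*Case 3: $\Delta(o(x))<\alpha r$.* Let $c'\in S$ be nearest to $o(x)$. Then $\operatorname{dist}(x,c')\le O(x)+\alpha r$ and $\Delta(c')<\alpha r$. By (7), condition 2 holds unless the guard of $c'$ is broken.

*Case 4: none of the above.* Since $x$ is rigid and not bad, $c(x)\in H_j$. Moreover, $\alpha2^{j-1}\le\Delta(c(x))\le2^j$, so $c(x)$ is active. Since $\operatorname{dist}(c(x),o(x))\le r$, we have $o(x)\in\Gamma(c(x))$. If $c(x)$ is crowded, it is withdrawn. Otherwise the host of $o(x)$ is equal or adjacent to $c(x)$, so $c(x)$ and $o(x)$ lie in the same piece with probability at least $1-\delta$. In that event condition 1 holds, provided $o(x)$ is not withdrawn.

Adding the probability that $o(x)$ is withdrawn, which also covers the proviso in Case 4, we find that $x$ is satisfied with probability at least $1-3\delta$. By (9), (10) and $\delta=\alpha^3$,
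$$\mathbb E\,\Phi(x)\le O(x)^p-S(x)^p+171\alpha\, r(x)^p. \tag{11}$$
By (9), this also holds when $r(x)=0$.

**Step 6: Summation.** Let $\Psi=\operatorname{cost}(S)+\operatorname{cost}(O)$, so that $\int r^p\,d\mu\le2\Psi$. A point lies in at most three sets $X_j^*$, and for these $2^j<4r(x)$. Hence
$$\sum_j2^{jp}\mu(\mathrm{Bad}_j)\le4\theta\cdot48\cdot2\Psi+\sum_j2^{jp}\eta_j .$$
Take expectations in (6), using (9) for bad clients and (11) for all others. Since $49\alpha^{-2}\cdot384\,\theta\le\alpha$, we obtain
$$\operatorname{cost}(S)-\operatorname{cost}(O)\le344\alpha\Psi+49\alpha^{-2}\sum_j2^{jp}\eta_j .$$
Rearranging and using $\alpha\le\varepsilon/2000$ proves Lemma 4.3. ∎

## 5 $k$-Median and $k$-Means with Random Clients

A finite sample from a prunable measure need not be prunable, because in high dimension the sample points may all be isolated. However, Lemma 4.3 needs only one skeleton for each pair of solutions. There are few enough pairs for a union bound.

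### 5.1 Structural Lemmas

We work in $\mathbb R^D$ with any norm. The clients are $x_i=z_i+w_i$ for $i=1,\dots,n$. The set $Z=\{z_1,\dots,z_n\}$ has doubling dimension at most $d$, and the $w_i$ are independent copies of a centered log-concave vector $W$ with $R=\mathbb E\|W\|$.

There are $m$ candidates. Each is a measurable function of at most $b$ clients, whose indices are fixed in advance. The case $b=0$ describes a given candidate set. We put
$$u=2k(b+\ln m)+4\ln n,$$
and we write $\operatorname{opt}_Y$ for the optimal cost over these candidates.

**Lemma 5.1.** *Suppose that for every distribution of $z$ on $Z$, the law of $z+W$ is $(\theta,q)$-prunable with error $\operatorname{err}$. There is an $s=s(\varepsilon,q,d)$ such that for $n\ge C_\varepsilon$, with probability at least $1-2/n^2$, every $s$-local optimum for $x_1,\dots,x_n$ satisfies*
$$\operatorname{cost}(S)\le(1+\varepsilon)\operatorname{opt}_Y+C_\varepsilon\Big(n\sum_j2^{jp}\operatorname{err}(2^j)+u(R\log n)^p\Big).$$

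*Proof.* If $R=0$, apply Lemma 3.2 and Theorem 4.1. Otherwise, by (F1), with probability at least $1-n^{-2}$ all noise vectors have norm at most $R_1=CR\log n$.

Let $\hat\mu$ be the counting measure of the clients. For every pair of solutions $S,O$ we build a skeleton with $\hat\mu(\mathrm{Bad}_j)\le4\theta\hat\mu(X_j^*)+\eta_j$. We distinguish three ranges of levels.

*High levels: $\theta2^{j-1}\ge R_1$.* Keep every member of $\mathcal A_j$ that contains a client. Lemma 3.2 bounds the growth, and we can take $\eta_j=0$.

*Low levels: $2^j\le R/n$.* Take $H_j=\emptyset$ and $\eta_j=n$. These levels contribute at most $2R^p$ to $\sum_j2^{jp}\eta_j$.

*Middle levels.* There are $O(\log(n/\theta))$ remaining levels. Fix the indices of the candidates that make up $S$ and $O$. Condition on the at most $2kb\le u$ clients that determine these candidates. Now $S$ and $O$ are fixed, and the other clients are still independent. Let $\bar\mu$ be the sum of their laws.

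Prune $\mathcal A_j$ with respect to $\bar\mu$, and let $H_j$ be the set of centers of the kept members. Then $\mathrm{Bad}_j$ and $X_j^*$ are fixed sets, and
$$\bar\mu(\mathrm{Bad}_j)\le\theta\bar\mu(X_j^*)+n\operatorname{err}(2^{j+1}).$$
By (2), except with probability $2e^{-u}$,
$$\hat\mu(\mathrm{Bad}_j)\le2\bar\mu(\mathrm{Bad}_j)+2u\qquad\text{and}\qquad\bar\mu(X_j^*)\le2\hat\mu(X_j^*)+2u.$$
So we can take $\eta_j=2n\operatorname{err}(2^{j+1})+3u$. A union bound over the middle levels and the $m^{2k}$ choices of indices gives failure probability at most $n^{-2}$.

By Lemma 4.4, the sets $H_j$ form a skeleton whose exponent depends only on $\varepsilon$, $q$ and $d$. Apply Lemma 4.3 to $\hat\mu$ with $O$ optimal, and note that middle levels satisfy $2^j\le2R_1/\theta$. ∎

To absorb the last error term we need a lower bound on the optimum.

**Lemma 5.2.** *Suppose that $u\le n/16$ and that $\Pr[\|W-a\|\le\tau]\le1/(2k)$ for all $a$. Then $\operatorname{opt}_Y\ge n\tau^p/8$ with probability at least $1-n^{-4}$.*

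*Proof.* Fix $k$ candidate indices and condition on the clients that determine them. Each other client is farther than $\tau$ from all $k$ centers with probability at least $1/2$, independently of the rest. By (2), there are at least $(n-u)/4-u\ge n/8$ such clients, except with probability $e^{-u}$. Take a union bound over the $m^k$ choices. ∎

For the Euclidean problems we use a standard candidate set, which for $k$-means is due to [IKI94].

**Lemma 5.3.** *In Euclidean space, let $Y$ consist of the $n^b$ averages of $b$ clients, with repetitions allowed. Then $\operatorname{opt}_Y\le(1+b^{-1/2})^p\operatorname{opt}$.*

*Proof.* Consider an optimal cluster $P$ with center $a$ and cost $|P|\bar r^p$. If $a\in P$, then $a\in Y$. Otherwise draw $x\in P$ with probability proportional to $\|x-a\|^{p-2}$. The first-order optimality condition for $a$ gives $\mathbb Ex=a$.

Moreover, $\mathbb E\|x-a\|^2\le\bar r^2$. This is an equality for $p=2$. For $p=1$ it is the inequality between the harmonic and arithmetic means. So some average of $b$ independent draws lies within distance $\bar r/\sqrt b$ of $a$. Minkowski's inequality completes the proof. ∎

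### 5.2 The Algorithm

**Preprocessing stage.** For the Euclidean problems, construct the candidates of Lemma 5.3 with $b=\lceil\varepsilon^{-2}\rceil$. (If there are at most $k$ distinct clients, use them as centers and stop.) Choose $k$ clients by farthest-first traversal [Gon85], replace each by its nearest candidate, and pad the result to a solution $S$.

**Local search.** While some solution $S'$ with $|S'\setminus S|\le s$ has cost less than $(1-\frac1{sk})\operatorname{cost}(S)$, replace $S$ by $S'$. Return $S$.

#### 5.2.1 Proof of Correctness

We prove the guarantees with $O(\varepsilon)$ in place of $\varepsilon$. Rescaling then gives the stated bounds.

*Proof of Theorem 1.1.* We may assume that $n$ exceeds a constant depending on $\varepsilon$. For smaller $n$ we have $k\le s$ if $s$ is chosen large enough, and the search is exhaustive.

Apply Lemma 5.1 with the error function of Lemma 3.5. We have
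$$\sum_j2^{jp}\min\{1,(\gamma\sigma/2^j)^3\}\le4(\gamma\sigma)^p .$$
The constant $C_\varepsilon$ in Lemma 5.1 does not depend on $q$. So for a suitable $\gamma=\gamma(\varepsilon)$, the first error term is at most $\varepsilon n\sigma^p$. For spherical Gaussian noise it is zero.

By Lemma 5.3, it remains to bound $E=C_\varepsilon u(R\log n)^p$. Here $u=O_\varepsilon(n^{1-\varepsilon}\log n)$, and we may assume $R>0$.

*General noise.* If $R\le C\sigma\ln(6k)$, with $C$ as in (F4), then $E\le\varepsilon n\sigma^p$ for large $n$. Otherwise (F4) shows that Lemma 5.2 applies with $\tau=R/4$, and then $E\le\varepsilon\operatorname{opt}_Y$.

*Gaussian noise.* If $D<4/\varepsilon$, the clients have doubling dimension $O(1/\varepsilon)$. Then Lemma 3.2 and Theorem 4.1 give the result directly. So let $D\ge4/\varepsilon$. The Gaussian density is at most $(2\pi\sigma^2)^{-D/2}$, and the unit ball has volume at most $(2\pi e/D)^{D/2}$. Hence
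$$\Pr[\|W-a\|\le\tau]\le\Big(\frac{\tau\sqrt e}{\sigma\sqrt D}\Big)^D .$$
Lemma 5.2 therefore applies with $\tau=\sigma\sqrt{D/e}\,(2k)^{-1/D}$. Since $R\le\sigma\sqrt D$, we have $(R/\tau)^p\le e(2n)^{\varepsilon/2}$. For large $n$ it follows that
$$E\le C_\varepsilon\, n^{-\varepsilon/2}\log^3n\cdot\operatorname{opt}_Y\le\varepsilon\operatorname{opt}_Y .$$

In all cases the failure probability is at most $2n^{-2}+n^{-4}\le1/n$. ∎

*Proof of Theorem 1.2.* Part (a) follows from Lemma 3.3, Lemma 3.4 and Theorem 4.1.

For (b), run the algorithm on $n=\lceil C_\varepsilon k^4\log^2m\rceil$ samples. In the Euclidean case, where $m=n^b$, use $n=\lceil C_\varepsilon k^4\rceil$ samples. In both cases, the ratio $uk^2\log^2n/n$ can be made smaller than any prescribed function of $\varepsilon$ by choosing the constant large enough.

For the analysis, translate so that $\mu$ is centered, and take $Z=\{0\}$. The case $R=0$ is trivial. Write $Q(S)$ for the cost of $S$ under $\mu$, and $\operatorname{cost}(S)$ for its cost on the sample.

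*The output is good for the sample.* By (F2), Lemma 5.2 applies with $\tau=R/(Ck)$. By Lemma 3.3, Lemma 5.1 applies without error. Together they show that the output costs at most $(1+2\varepsilon)\operatorname{opt}_Y$ on the sample.

*Sample costs approximate true costs.* Fix any set $S$ of $k$ points. By (F2), $Q(S)\ge\tau^p/2$. Also $\operatorname{dist}(0,S)\le Q(S)^{1/p}+R$. Hence
$$\operatorname{dist}(x,S)\le Ck\,Q(S)^{1/p}\,(1+\|x\|/R)\qquad\text{for all }x.$$
On the ball $B(0,R_1)$, with $R_1=CR\log n$, we thus have $\operatorname{dist}(x,S)^p\le(Ck\log n)^2Q(S)$. By (F1), the complement of this ball contributes at most $Ck^2Q(S)/n$ to $Q(S)$. With probability at least $1-n^{-2}$ it contains no sample point.

Apply the multiplicative Chernoff bound to the costs restricted to $B(0,R_1)$. When all samples lie in this ball, it gives
$$\operatorname{cost}(S)=(1\pm O(\varepsilon))\,nQ(S),$$
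except with probability $2\exp(-\varepsilon^2n/(Ck\log n)^2)\le2e^{-u}$.

If $S$ consists of candidates that depend on the sample, first condition on the at most $kb$ samples that determine it. These contribute at most $kb(Ck\log n)^2Q(S)\le\varepsilon nQ(S)$, so the same estimate holds.

By a union bound, the estimate holds simultaneously for all $m^k$ solutions and for one fixed near-optimal solution for $\mu$. Together with Lemma 5.3 in the Euclidean case, this shows that the output is a $(1+O(\varepsilon))$-approximation for $\mu$. ∎

#### 5.2.2 Time Complexity

Let $r^*$ be the largest distance from a client to its center in an optimal solution over $Y$. Farthest-first traversal covers the clients with radius $2r^*$, and every client has a candidate within distance $r^*$. So the initial solution costs at most $n(3r^*)^p\le9n\operatorname{opt}_Y$.

The search therefore stops after $O(sk\log n)$ iterations. Once the $nm$ distances between clients and candidates are known, an iteration takes time $nk(2km)^{O(s)}$. Since $s$ and $b$ are constants, this gives the running times in Theorems 1.1 and 1.2.

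## 6 A Lower Bound for Log-concave Clients

*Proof of Theorem 1.3.* We reduce from Multicolored Clique, which is equivalent to Clique under parameterized reductions [FHRV09]. The input is a graph whose vertices are properly colored with $h\ge4$ colors, and the question is whether it has a clique on $h$ vertices. Put
$$t=\binom h2,\qquad w=2(h-2),\qquad\xi_0=\frac1{2t^3},\qquad k=t+1.$$
We may assume that the graph has at least $t$ edges.

**Construction.** There is a coordinate $(v,\{i,j\})$ for each vertex $v$ and each pair of distinct colors $i,j$ other than the color of $v$. There is also one extra coordinate. The clients are uniform on $[0,1]^{D-1}\times\{0\}$.

Each edge $f$ receives $w$ *literals*. Let $v$ be an endpoint of $f$, and let $i$ be the color of the other endpoint. For each of the $h-2$ remaining colors $j$, the edge receives the literal $x_{(v,\{i,j\})}$ if $i<j$, and the literal $1-x_{(v,\{i,j\})}$ otherwise. Let $M_f(x)$ be the maximum of the literals of $f$.

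The candidate $y_f$ has entry $-1$ in the coordinates of literals of the first kind and entry $2$ in those of the second kind. It has entry $0$ in the extra coordinate and $1/2$ elsewhere. Then $\|x-y_f\|_\infty=1+M_f(x)$ for every client $x$. One further candidate $y_0=(\frac12,\dots,\frac12,1+\xi_0)$ is at distance $1+\xi_0$ from every client.

For a set $F$ of edges, let $P_F(\xi)=\Pr[\min_{f\in F}M_f\le\xi]$. A solution without $y_0$ costs at least $5/4$, since $P_F(\xi)\le(t+1)2^{-w}\le1/2$ for $\xi\le1/2$. A solution consisting of $y_0$ and a set $F$ of $t$ edges costs
$$1+\xi_0-\int_0^{\xi_0}P_F(\xi)\,d\xi. \tag{12}$$

**Cliques are the best solutions.** Let $\xi\le\xi_0$. Each event $\{M_f\le\xi\}$ has probability $\xi^w$. There are three kinds of pairs of edges.

- Edges without a common endpoint use disjoint sets of coordinates.
- Edges with a common endpoint whose other endpoints have different colors contain opposite literals. Their events are disjoint.
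- Edges with a common endpoint whose other endpoints have the same color share $h-2$ literals and no other coordinate. Their events intersect with probability at least $\xi^{2w-1}$.

Put $N_0=\binom t2-t(h-2)$. If $F$ is the edge set of an $h$-clique, it has $N_0$ pairs of the first kind and none of the third. By the Bonferroni inequalities,
$$P_F(\xi)\ge t\xi^w-N_0\xi^{2w}.$$
We claim that every other set $F$ of $t$ edges satisfies
$$P_F(\xi)\le t\xi^w-(N_0+\tfrac12)\xi^{2w}.$$

If $F$ contains a pair of the third kind, then $P_F(\xi)\le t\xi^w-\xi^{2w-1}$. This suffices because $1/\xi\ge2t^3$.

Otherwise all degrees in $F$ are at most $h-1$. The number of pairs with a common endpoint is then $\sum_v\binom{\deg v}2\le t(h-2)$. Equality forces all nonzero degrees to equal $h-1$, and then $F$ is an $h$-clique. So $F$ has at least $N_0+1$ pairs of the first kind. Three events have a common point only if their edges are pairwise disjoint, in which case they are independent. The Bonferroni inequalities give
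$$P_F(\xi)\le t\xi^w-(N_0+1)\xi^{2w}+t^3\xi^{3w},$$
and the claim follows from $t^3\xi^w\le1/2$.

Suppose the graph has an $h$-clique. By (12), every solution that does not describe one costs at least $\operatorname{opt}+\beta$, where $\beta=\xi_0^{2w+1}/(4w+2)$. Since $\operatorname{opt}<2$, every $(1+\beta/2)$-approximation describes a clique. The number $\beta$ depends only on $h$, and the instance has polynomial size. An algorithm with running time $f(\varepsilon)(mD)^{O(1)}$ would therefore solve Multicolored Clique in fixed-parameter time. ∎

## References

- [ABS10] P. Awasthi, A. Blum, O. Sheffet. Stability yields a PTAS for $k$-median and $k$-means clustering. FOCS 2010.
- [ACC+26] A. Anand, M. Charikar, V. Cohen-Addad, R. Gao, F. Grandoni, E. Lee, A. Sharma, E. van Wijland. Spectral dual fitting for $k$-means. arXiv:2607.14654.
- [ACKS15] P. Awasthi, M. Charikar, R. Krishnaswamy, A. K. Sinop. The hardness of approximation of Euclidean $k$-means. SoCG 2015.
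- [AGK+04] V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala, V. Pandit. Local search heuristics for $k$-median and facility location problems. SIAM J. Comput., 2004.
- [AMR11] D. Arthur, B. Manthey, H. Röglin. Smoothed analysis of the $k$-means method. J. ACM, 2011.
- [ARR98] S. Arora, P. Raghavan, S. Rao. Approximation schemes for Euclidean $k$-medians and related problems. STOC 1998.
- [BKL26] P. Bizeul, B. Klartag, J. Lehec. Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.
- [Bor74] C. Borell. Convex measures on locally convex spaces. Ark. Mat., 1974.
- [CFS21] V. Cohen-Addad, A. E. Feldmann, D. Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. J. ACM, 2021.
- [CKM19] V. Cohen-Addad, P. N. Klein, C. Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. SIAM J. Comput., 2019.
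- [CKR05] G. Calinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. SIAM J. Comput., 2005.
- [CKSS26] V. Cohen-Addad, Karthik C. S., D. Saulpic, C. Schwiegelshohn. Almost-optimal upper and lower bounds for clustering in low dimensional Euclidean spaces. SoCG 2026.
- [CPR12] G. Canas, T. Poggio, L. Rosasco. Learning manifolds with $k$-means and $k$-flats. NIPS 2012.
- [CS17] V. Cohen-Addad, C. Schwiegelshohn. On the local structure of stable clustering instances. FOCS 2017.
- [DHP+26] A. Driemel, J. Höckendorff, I. Psarros, C. Sohler, D. Yue. Near linear time approximation schemes for clustering of partially doubling metrics. arXiv:2603.24336.
- [FHRV09] M. Fellows, D. Hermelin, F. Rosamond, S. Vialette. On the parameterized complexity of multiple-interval graph problems. Theoret. Comput. Sci., 2009.
- [FRS19] Z. Friggstad, M. Rezapour, M. R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. SIAM J. Comput., 2019.
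- [GL00] S. Graf, H. Luschgy. *Foundations of Quantization for Probability Distributions.* Springer, 2000.
- [GM83] M. Gromov, V. D. Milman. A topological application of the isoperimetric inequality. Amer. J. Math., 1983.
- [Gon85] T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. Theoret. Comput. Sci., 1985.
- [IKI94] M. Inaba, N. Katoh, H. Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. SoCG 1994.
- [JMS02] K. Jain, M. Mahdian, A. Saberi. A new greedy approach for facility location problems. STOC 2002.
- [Kie83] J. Kieffer. Uniqueness of locally optimal quantizer for log-concave density and convex error weighting function. IEEE Trans. Inform. Theory, 1983.
- [KSS10] A. Kumar, Y. Sabharwal, S. Sen. Linear-time approximation schemes for clustering problems in any dimensions. J. ACM, 2010.
- [Lat99] R. Latała. On the equivalence between geometric and arithmetic means for log-concave measures. In *Convex Geometric Analysis*, MSRI Publ. 34, 1999.
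- [LV07] L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. Random Structures Algorithms, 2007.
- [Ope26] OpenAI. The approximation threshold for metric $k$-median. Preprint, github.com/openai/math, 2026.
- [SAJ26] P. Shah, S. Agrawal, R. Jaiswal. Fast $k$-means seeding under the manifold hypothesis. arXiv:2602.01104.
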